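\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pb}{{\mathcal P}}
\newcommand{\B}{{\mathcal B}}

\title{Centrally symmetric spheres with distant antipodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n(d,r)$ be the least number of vertices of a centrally symmetric simplicial $d$-sphere whose antipodal vertices are at distance at least $r$. We prove that $\log n(d,r)\geq d^{\,1-1/\lceil r/2\rceil}/(300r)$, and that $n(d,r)$ is exponential in $d$ as soon as $r\geq C\log d\log\log d$. A polytopal construction shows that the rate $1/r$ in the exponent is of the right order, and that exponential growth sets in at $r=(\log d)^{1+o(1)}$. The lower bounds come from a filling theorem for arbitrary simplicial complexes: in a complex with $N$ vertices, every mod $2$ cycle of dimension above $600s(\log N)^{1+1/s}$ bounds in the Vietoris--Rips complex of scale $2s$.
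\end{abstract}

\section{Introduction}
This paper studies how many vertices a centrally symmetric sphere needs if its antipodal vertices are far apart. We call a simplicial complex \emph{cs} if it carries a free simplicial involution $v\mapsto -v$. Its \emph{antipodal distance} is the least number of edges in a path from a vertex $v$ to $-v$. Let $n(d,r)$ be the least number of vertices of a cs simplicial $d$-sphere with antipodal distance at least $r$.

The antipodal distance is always at least two, and spheres of distance two are well understood. The boundary of the cross-polytope gives $n(d,2)=2d+2$. Novik and Zheng \cite{NZ}, extending work of Jockusch \cite{Jockusch}, constructed cs-$\lceil d/2\rceil$-neighborly $d$-spheres for all $d\geq3$ and every even number of vertices from $2d+2$ on. These have the most faces possible, and in them each vertex is adjacent to every other vertex except its antipode.

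At distance three the problem changes. The quotient by the involution becomes a simplicial complex homotopy equivalent to $\R P^d$, and the antipodal distance becomes its \emph{systole}, the length of a shortest non-contractible edge loop. Successively smaller examples were found by Venturello and Zheng \cite{VZ}, by Adiprasito, Avvakumov, and Karasev \cite{AAK}, and by Frankl, Pach, and P\'alv\"olgyi \cite{FPP}. Recently Frick, Hosseini, Myzelev, Narnapatti, and Vasileuski \cite{FHMNV} proved that $\log n(d,3)=\Theta(\sqrt d)$.

For general $r$, a lower bound on $n(d,r)$ is a discrete form of Gromov's systolic inequality \cite{Gromov}. Avvakumov, Balitskiy, Hubard, and Karasev \cite{ABHK} showed that
\[
\binom{d+\lfloor r/2\rfloor}{d}\leq \frac{n(d,r)}{2}\leq r^d \qquad (r\geq 3).
\]
These bounds are close when $r$ is much larger than $d$. However, the lower one is exponential in $d$ only when $r$ is linear in $d$, and for $r\leq d^{1/3}$ it is weaker than the bound for $r=3$. This leaves two questions. How does the exponent $1/2$ change as $r$ grows? And how far apart must the antipodes be to force exponentially many vertices?

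We answer the first question up to a factor of two in the rate, and the second up to factors of $\log\log d$. For all $r\geq3$, Theorems \ref{thm:main} and \ref{thm:construction} give
\begin{equation}\label{eq:intro}
\frac{1}{300r}\;d^{\,1-\frac1{\lceil r/2\rceil}}\ \leq\ \log n(d,r)\ \leq\ 16r\log(6r)\,(d+1)^{1-\frac1{r-1}}.
\end{equation}
Moreover, there are absolute constants $c,C>0$ such that, as $d\to\infty$,
\[
n(d,r)\geq e^{cd}\ \text{ if } r\geq C\log d\log\log d,
\qquad
n(d,r)=e^{o(d)}\ \text{ if } r\leq\frac{\log d}{2\log\log d}.
\]
The lower bounds are the main result. They improve on \cite{FHMNV} for every fixed $r\geq5$. The construction is included to show how close they are to the truth. The exact exponent for fixed $r\geq4$ remains open.

The lower bounds follow from a statement about all simplicial complexes. In a complex with $N$ vertices, every mod $2$ cycle of dimension greater than $600s(\log N)^{1+1/s}$ becomes a boundary once we fill in all sets of diameter at most $2s$ (Corollary \ref{cor:rips}). This also gives systolic inequalities for all mod $2$ essential complexes.

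The starting point of the proof is an idea from \cite{FHMNV}. One views a complex as a set of probability distributions on its vertices, and uses the concavity of entropy to bound the indices of a Morse function. Entropy can be as large as $\log N$, and this is what limits that argument to $\sqrt d$. We replace entropy, one step at a time, by the information needed to locate a random vertex up to distance $1,2,\ldots,s$. Each step divides the available information by about $(\log N)^{1/s}$. The way a vertex is approximated has to depend on the distribution, and optimizing over this choice destroys the index bound. We therefore keep the choice as an extra variable of the Morse function and cancel its contribution with a Thom class. This last device is in the spirit of the saddle point arguments of Conley and Zehnder \cite{CZ}.

Section 2 collects background on complexes, information, and Morse theory. Section 3 proves the lower bounds, and Section 4 derives the consequences for general complexes. Section 5 contains the construction. Section 6 lists some open problems.

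\section{Preliminaries}
Logarithms are natural unless a base is indicated. Homology and cohomology have coefficients in $\Z/2$. We refer to \cite{Hatcher} for algebraic topology and to \cite[Chapter 2]{CT} for information theory.

Let $\Delta$ be a simplicial complex on a set $V$ of size $N\geq3$, and put $L:=\log N\geq1$. We write $\dist$ for the distance in the graph of $\Delta$, and $B_s(c):=\{u\in V:\dist(u,c)\leq s\}$. Let $\Pb$ be the simplex of probability distributions on $V$, and let $\Pb^\circ$ be the set of strictly positive ones. The geometric realization $\|\Delta\|$ is the set of all $\lambda\in\Pb$ supported on a face. For an integer $s\geq1$, it has the open neighborhood
\[
U_s:=\{\lambda\in\Pb\ :\ \lambda(B_s(c))>1/2\ \text{ for some } c\in V\}.
\]

We write $H$ for entropy and $\KL$ for relative entropy. The \emph{mutual information} of a distribution $\pi$ on $V\times V$ with marginals $\mu$ and $\nu$ is $\KL(\pi\|\mu\otimes\nu)$, and we call $\pi$ a \emph{coupling} of $\mu$ and $\nu$. Mutual information is continuous in $\pi$ and takes values in $[0,L]$. It satisfies the data processing inequality: if $u\to c\to c'$ is a Markov chain, then the mutual information of $(u,c')$ is at most that of $(c,c')$.

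A \emph{$\rho$-channel} is a stochastic matrix $Q$ indexed by $V\times V$ such that $Q(u,c)=0$ whenever $\dist(u,c)>\rho$. The mutual information of the distribution $\lambda_uQ(u,c)$ is
\[
I(\lambda,Q)=H(\lambda Q)-\sum_u\lambda_uH(Q(u,\cdot)).
\]
It is convex in $Q$. If $\lambda Q\in\Pb^\circ$, its second derivative in $\lambda$ along a vector $\xi$ with $\sum\xi_u=0$ is
\begin{equation}\label{eq:fisher}
\Hess I(\cdot,Q)(\xi)=-\sum_c\frac{(\xi Q)_c^2}{(\lambda Q)_c}.
\end{equation}
Let $R_\rho(\lambda)$ be the minimum of $I(\lambda,Q)$ over all $\rho$-channels. This is an instance of Shannon's rate--distortion function.

\begin{lemma}\label{lm:ball}
If $\lambda\notin U_s$, then $R_s(\lambda)\geq\log2$.
\end{lemma}
\begin{proof}
Let $Q$ be an $s$-channel. Then $I(\lambda,Q)$ is an average of the numbers $\KL(\lambda^c\|\lambda)$, where $\lambda^c$ is the conditional law of $u$ given $c$. Since $\lambda^c$ is supported on $B_s(c)$, each of these numbers is at least $-\log\lambda(B_s(c))\geq\log2$.
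\end{proof}

We use Morse theory in the following form. For free actions it appears in \cite{FHMNV}, but our actions will have fixed points.

\begin{lemma}\label{lm:morse}
Let a finite group $\Gamma$ act smoothly on a manifold without boundary, and let $F$ be a smooth invariant function with compact superlevel sets. Assume that at every critical point, $\Hess F$ is negative definite on a subspace of codimension at most $m$. Then for all $a<b$ there is an invariant set $W$ such that $\{F\geq b\}\subseteq W\subseteq\{F\geq a\}$ and $H^i(W/\Gamma)=0$ for $i>m$.
\end{lemma}
\begin{proof}
By \cite[Section 4]{Wasserman}, we can approximate $F$ in the $C^2$ topology on the compact set $\{F\geq a\}$ by an invariant Morse function $F'$. If the approximation is close enough, every critical point of $F'$ in this set is near a critical point of $F$, and so has at most $m$ positive directions. Let $W$ be the part of $\{F\geq a\}$ where $F'$ is at least a regular value close to $(a+b)/2$. By equivariant Morse theory \cite[Section 4]{Wasserman}, $W/\Gamma$ is obtained up to homotopy by attaching, for each critical orbit, the quotient of a disk of dimension at most $m$ by a finite linear group.
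\end{proof}

Finally, for a matrix $T$ we write $\|T\|$ for its largest singular value and $\|T\|_1$ for the sum of its singular values. We will use the inequality $\|T_1T_2\|_1\leq\frac12(\tr T_1T_1^{\top}+\tr T_2^{\top}T_2)$.

\section{The lower bound}
Our goal is to show that high-dimensional cohomology classes of $U_s$ vanish on $\|\Delta\|$. The proof imposes constraints $w_iR_{\rho_i}(\lambda)\leq L$ one after another, each with the help of two earlier ones. The following definition does the bookkeeping.

\begin{definition}
A \emph{schedule} consists of integers $0=\rho_0<\rho_1<\dots<\rho_k$, real numbers $1=w_0\leq w_1\leq\dots\leq w_k$ with $w_k\geq2L$, and, for each $1\leq i\leq k$, two indices $a=a(i)$ and $b=b(i)$ smaller than $i$ such that
\[
\rho_i\geq2\rho_a+\rho_b+1.
\]
The \emph{radius} of the schedule is $\rho_k$. Its \emph{cost} is $D:=D_1+\dots+D_k$, where $D_i:=2+288L\,w_i/(w_aw_b)$.
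\end{definition}

\begin{proposition}\label{prop:main}
Assume that there is a schedule of radius at most $s$ and cost $D$. Let $\Gamma$ be a group of automorphisms of $\Delta$ that acts freely on $U_s$. Then the restriction map $H^d(U_s/\Gamma)\to H^d(\|\Delta\|/\Gamma)$ is zero for all $d>D$.
\end{proposition}

We begin with the function that will impose one constraint. It measures how nearly independent a coupling of two distributions can be if it is to avoid a set $\B$ of bad pairs. It is a variant of entropic optimal transport \cite{Leonard}, with an added penalty on the largest correlation. The penalty is written using a standard variational formula for the trace norm; see, e.g., \cite{AEP}.

\begin{lemma}\label{lm:transport}
Let $\B\subseteq V\times V$, and let $\gamma,M>0$ and $A\geq8$. There is a smooth function $X$ on $\Pb^\circ\times\Pb^\circ$, invariant under all permutations of $V$ that preserve $\B$, with the following property. For every $(\mu,\nu)$ there are a coupling $\pi$ of $\mu$ and $\nu$, a number $\beta>0$, and matrices $G,T$ with $\|G\|\leq\beta$ and $\|T\|_1\leq A$, such that:
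\begin{enumerate}
\item $-\gamma M\,(\mu\otimes\nu)(\B)\ \leq\ X(\mu,\nu)\ \leq\ 1-\gamma\big(\KL(\pi\|\mu\otimes\nu)+M\pi(\B)\big)-A\beta/2$.
\item For all $(\xi,\zeta)$ in a subspace of codimension at most one of the tangent space at $(\mu,\nu)$,
\[
\Hess X(\xi,\zeta)\leq2\langle x,(\gamma G+T)y\rangle,\quad\text{where } x_u=\xi_u/\sqrt{\mu_u}\ \text{ and }\ y_v=\zeta_v/\sqrt{\nu_v}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P_\mu,P_\nu$ be the diagonal matrices with entries $\mu_u$ and $\nu_v$. Consider the following parameters: vectors $\varphi,\psi\in\R^V$ with $\sum\psi_v=0$, an $N\times N$ matrix $Z$, and a positive definite $N\times N$ matrix $S$. For $\beta>0$, put
\begin{align*}
e_{uv}&:=\varphi_u+\psi_v-Z_{uv}/\gamma-M\,\mathbf 1_\B(u,v),\\
\sigma&:=\tfrac12\big(\tr(P_\nu Z^{\top}S^{-1}Z)+\tr(P_\mu S)+N^{-2}\tr S^{-1}\big),\\
J&:=\gamma\sum_{u,v}\mu_u\nu_v\big(\exp(e_{uv})-1-e_{uv}\big)-\gamma M\,(\mu\otimes\nu)(\B)+\beta\sigma .
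\end{align*}

\emph{Step 1: minimizing over the parameters.} Every summand of $J$ is convex in the parameters. The Hessian of $J$ in the parameters is positive definite. Indeed, if it vanishes in some direction, then the term $\tr S^{-1}$ shows that $S$ does not move, the term $\tr(P_\nu Z^{\top}S^{-1}Z)$ then shows that $Z$ does not move, and the exponential terms show that $\varphi$ and $\psi$ do not move. The sublevel sets of $J$ are compact, since a bound on $J$ bounds $S$, $S^{-1}$, $Z$, and the $e_{uv}$. Hence $J$ has a unique minimizer, and the minimum $\Psi(\mu,\nu,\beta)$ is smooth. Clearly
\begin{equation}\label{eq:Psi-low}
\Psi\geq-\gamma M\,(\mu\otimes\nu)(\B).
\end{equation}

From now on the parameters are those of the minimizer. Put $\pi_{uv}:=\mu_u\nu_v\exp(e_{uv})$ and $C_{uv}:=\pi_{uv}-\mu_u\nu_v$. Stationarity in $\varphi$ and $\psi$ says that $\pi$ is a coupling of $\mu$ and $\nu$. (The condition $\sum\psi_v=0$ is no restriction, since a constant can be moved from $\psi$ to $\varphi$.) Stationarity in $Z$ and in $S$ says that
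\begin{equation}\label{eq:stationary}
C=\beta S^{-1}ZP_\nu,\qquad P_\mu=S^{-1}ZP_\nu Z^{\top}S^{-1}+N^{-2}S^{-2}.
\end{equation}
Define $G:=P_\mu^{-1/2}CP_\nu^{-1/2}$ and $T:=P_\mu^{1/2}ZP_\nu^{1/2}$. By \eqref{eq:stationary}, $CP_\nu^{-1}C^{\top}\preceq\beta^2P_\mu$, and so $\|G\|\leq\beta$. The factorization $T=(P_\mu^{1/2}S^{1/2})(S^{-1/2}ZP_\nu^{1/2})$ gives $\|T\|_1\leq\sigma$.

Next we evaluate $\Psi$. We have $\sum\pi_{uv}e_{uv}=\KL(\pi\|\mu\otimes\nu)$, and the rows and columns of $C$ sum to zero. It follows that
\[
\Psi=-\gamma\big(\KL(\pi\|\mu\otimes\nu)+M\pi(\B)\big)-\sum_{u,v}C_{uv}Z_{uv}+\beta\sigma .
\]
Let $\tau:=\tr(P_\nu Z^{\top}S^{-1}Z)$. By \eqref{eq:stationary}, $\sum C_{uv}Z_{uv}=\beta\tau$ and $\sigma=\tau+N^{-2}\tr S^{-1}$. Also $N^{-2}S^{-2}\preceq P_\mu$, so the eigenvalues of $S^{-1}$ are at most $N$, and $N^{-2}\tr S^{-1}\leq1$. Therefore
\begin{equation}\label{eq:Psi-up}
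\Psi\leq\beta-\gamma\big(\KL(\pi\|\mu\otimes\nu)+M\pi(\B)\big).
\end{equation}

Now freeze $\beta$ and the parameters, and let $(\mu,\nu)$ vary. Then $J$ is an upper bound for $\Psi$ that is exact at the given point. It is the sum of an affine function and the bilinear form $\sum\mu_u\nu_v(\gamma\exp(e_{uv})+Z_{uv})$. Since $\sum\xi_u=\sum\zeta_v=0$, we conclude that
\begin{equation}\label{eq:Psi-hess}
\Hess\Psi(\cdot,\cdot,\beta)(\xi,\zeta)\leq2\langle x,(\gamma G+T)y\rangle .
\end{equation}

\emph{Step 2: maximizing over $\beta$.} As a minimum of affine functions of $\beta$, the function $\Psi$ is concave in $\beta$, and $\partial\Psi/\partial\beta=\sigma$. Let
\[
f(\mu,\nu,\beta):=\Psi+1+\log(A\beta)-A\beta .
\]
Then $\partial^2f/\partial\beta^2<0$, and by \eqref{eq:Psi-up}, $f\to-\infty$ as $\beta$ tends to $0$ or $\infty$. Thus $f$ has a unique maximizer $\beta$, and the maximum $X(\mu,\nu)$ is smooth and has the required invariance. We take $\pi,G,T$ as in Step 1 for this $\beta$. Stationarity in $\beta$ gives $\sigma=A-1/\beta$, so $\|T\|_1\leq A$.

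The lower bound in part 1 follows from \eqref{eq:Psi-low}, since $X\geq f(\mu,\nu,1/A)$. The upper bound follows from \eqref{eq:Psi-up}, since $\beta+\log(A\beta)\leq(\frac18+\frac1e)A\beta\leq A\beta/2$. Finally, $\Hess X$ agrees with $\Hess\Psi(\cdot,\cdot,\beta)$ on the directions along which the maximizer $\beta$ has derivative zero. These form a subspace of codimension at most one, so part 2 follows from \eqref{eq:Psi-hess}.
\end{proof}

Now fix a schedule of radius at most $s$. We need three further ingredients.

\emph{The channels.} Let $\R^n$ have one coordinate $z_{i,u,c}$ for each $0\leq i<k$ and each pair $(u,c)$ with $\dist(u,c)\leq\rho_i$. The group $\Gamma$ permutes these coordinates. For $z\in\R^n$, let $Q_i^z$ be the $\rho_i$-channel whose allowed entries in row $u$ are proportional to $\exp(z_{i,u,c})$. There is a continuous equivariant map $z^*:\Pb\to\R^n$ such that
\begin{equation}\label{eq:section}
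w_i\,I\big(\lambda,Q_i^{z^*(\lambda)}\big)\leq w_iR_{\rho_i}(\lambda)+\tfrac12\qquad\text{for all $\lambda$ and all $i<k$.}
\end{equation}
To obtain it, minimize the strictly convex function $I(\lambda,Q)+\delta\sum Q(u,c)^2$ over all $\rho_i$-channels whose allowed entries are at least $\delta$, and take the logarithms of the entries. The minimizer is unique, hence continuous and equivariant in $\lambda$. For small $\delta>0$, inequality \eqref{eq:section} holds by uniform continuity of $I$.

\emph{The constraints.} Choose $M$ so large that the mutual informations of any two distributions on $V\times V$ at total variation distance at most $L/M$ differ by at most $1/(6w_k)$. For $1\leq i\leq k$, let $X_i$ be the function of Lemma \ref{lm:transport} for this $M$ and
\[
\B=\{(c,c'):\dist(c,c')>\rho_a+\rho_b+1\},\qquad\gamma=6w_i,\qquad A=\frac{144\,L\,w_i}{\sqrt{w_aw_b}} .
\]

\emph{The cutoff.} Let $\chi:\R\to\R$ be a smooth, convex, nondecreasing function that is constant on $(-\infty,-5L]$ and equals the identity on $[-4L,\infty)$. Then $0\leq\chi'\leq1$ and $\chi(t)\geq t$.

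For $\lambda\in\Pb^\circ$, $z\in\R^n$, and $1\leq i\leq k$, define
\[
Y_i(\lambda,z):=w_aI(\lambda,Q_a^z)+w_bI(\lambda,Q_b^z)+\chi\big(X_i(\lambda Q_a^z,\lambda Q_b^z)\big).
\]
The diagonal entries of our channels are positive, so $Y_i$ is well defined and smooth. It is also $\Gamma$-invariant and bounded above.

\begin{lemma}\label{lm:Y}
The functions $Y_i$ have the following properties.
\begin{enumerate}
\item For every $z$, the Hessian of $Y_i(\cdot,z)$ at any point is negative semidefinite on a subspace of codimension at most $D_i$.
\item If $\lambda$ gives mass at least $1-\eta$ to a face of $\Delta$, then $Y_i(\lambda,z)\geq-12w_kM\eta$ for every $z$.
\item If $\lambda\notin U_s$, then $Y_i(\lambda,z^*(\lambda))\leq-1$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Throughout, write $\mu=\lambda Q_a^z$ and $\nu=\lambda Q_b^z$.

For part 1, let $\xi$ be a tangent vector at $\lambda$. Define $x$ and $y$ from the pair $(\xi Q_a^z,\xi Q_b^z)$ as in Lemma \ref{lm:transport}. By \eqref{eq:fisher},
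\[
\Hess Y_i(\xi)=-w_a|x|^2-w_b|y|^2+\chi'\cdot\Hess X_i+\chi''\cdot(dX_i)^2 .
\]
If $X_i\leq-5L$, the last two terms vanish and we are done. Otherwise, part 1 of Lemma \ref{lm:transport} gives $A\beta\leq2+10L\leq12L$. With $\kappa:=\sqrt{w_aw_b}$, this means that $\|\gamma G\|\leq\kappa/2$. The matrix $T$ has at most $2A/\kappa=D_i-2$ singular values above $\kappa/2$. Require $x$ to be orthogonal to the corresponding left singular vectors. Require also that $dX_i=0$ and that part 2 of Lemma \ref{lm:transport} applies. These are at most $D_i$ linear conditions on $\xi$, and under them
\[
\Hess Y_i(\xi)\leq-w_a|x|^2-w_b|y|^2+2\kappa|x||y|\leq0 .
\]

For part 2, draw $u$ and $u'$ independently from $\lambda$. With probability at least $1-2\eta$ both lie in the given face, and then $\dist(u,u')\leq1$. Hence $(\mu\otimes\nu)(\B)\leq2\eta$, and $Y_i\geq X_i\geq-2\gamma M\eta$.

For part 3, take $z=z^*(\lambda)$. We have $w_0R_0(\lambda)\leq L$. By Lemma \ref{lm:ball}, $w_kR_{\rho_k}(\lambda)\geq2L\log2>L$. Let $i\geq1$ be the first index with $w_iR_{\rho_i}(\lambda)>L$, and let $\pi$ be the coupling of $\mu$ and $\nu$ given by Lemma \ref{lm:transport}. We claim that
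\begin{equation}\label{eq:claim}
\KL(\pi\|\mu\otimes\nu)+M\pi(\B)\geq R_{\rho_i}(\lambda)-1/\gamma .
\end{equation}
This is clear if $M\pi(\B)\geq L$, so assume that $\pi(\B)<L/M$. Draw $u$ from $\lambda$, then $c$ from $Q_a^z(u,\cdot)$, and then $c'$ from $\pi$ conditioned on $c$. The pair $(c,c')$ has law $\pi$. By data processing, the mutual information of $(u,c')$ is at most $\KL(\pi\|\mu\otimes\nu)$. Unless $(c,c')\in\B$, we have $\dist(u,c')\leq2\rho_a+\rho_b+1\leq\rho_i$. Replacing $c'$ with $u$ whenever $(c,c')\in\B$ thus produces a $\rho_i$-channel. By the choice of $M$, this changes the mutual information by at most $1/\gamma$, and \eqref{eq:claim} follows.

By \eqref{eq:claim} and Lemma \ref{lm:transport}, $X_i\leq2-6w_iR_{\rho_i}(\lambda)\leq-4L$, and so $\chi(X_i)\leq-4L$. By \eqref{eq:section} and the minimality of $i$, each of the first two summands of $Y_i$ is at most $L+\frac12$. Hence $Y_i\leq1-2L\leq-1$.
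\end{proof}

We can now assemble the Morse function.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\Theta\subset\R^n\times\R$ be an $n$-dimensional sphere centered at the origin, with radius larger than $\max|z^*|$. The group $\Gamma$ acts on $\Theta$ through $\R^n$. Let $\theta^*(\lambda)$ be the point of the upper hemisphere that lies over $z^*(\lambda)$. For $\lambda\in\Pb^\circ$ and $\theta=(z,z_0)\in\Theta$, define
\[
F(\lambda,\theta):=-\frac1k\log\sum_{i=1}^k\exp\big(-kY_i(\lambda,z)\big)+\varepsilon\sum_u\log\lambda_u ,
\]
where $\varepsilon>0$ is chosen below. The first summand lies between $\min_iY_i-1/e$ and $\min_iY_i$. It is bounded above, so $F$ has compact superlevel sets in $\Pb^\circ\times\Theta$.

For fixed $\theta$, the Hessian of the first summand is bounded above by a convex combination of the Hessians of the $Y_i$. The Hessian of the second summand is negative definite. By part 1 of Lemma \ref{lm:Y}, at every critical point $\Hess F$ is negative definite on a subspace of codimension at most $D+n$.

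Let $\iota:\|\Delta\|\to\Pb^\circ$ mix each distribution with the uniform one, the latter with weight $\eta<1/2$. This map is equivariantly homotopic to the inclusion inside $U_s$. By part 2 of Lemma \ref{lm:Y}, we can choose $\eta$ and then $\varepsilon$ so small that $F\geq-1/2$ on $\iota\|\Delta\|\times\Theta$. By part 3, $F\leq-1$ on the set
\[
\Sigma:=\{(\lambda,\theta^*(\lambda)):\lambda\in\Pb^\circ\setminus U_s\}.
\]
Put $\Omega:=(\Pb^\circ\times\Theta)\setminus\Sigma$. Lemma \ref{lm:morse} provides an invariant set $W$ such that
\begin{equation}\label{eq:sandwich}
\iota\|\Delta\|\times\Theta\ \subseteq\ W\ \subseteq\ \Omega\qquad\text{and}\qquad H^i(W/\Gamma)=0\ \text{ for } i>D+n .
\end{equation}

It remains to remove the extra $n$ dimensions. Let $U^\circ:=U_s\cap\Pb^\circ$. Since $\Gamma$ acts freely on $U^\circ$, the projection $p$ from $E:=(U^\circ\times\Theta)/\Gamma$ to $U^\circ/\Gamma$ is a bundle with fiber $\Theta$. The map $\theta^*$ defines a section of this bundle, with image $E_0$. Let $t\in H^n(E,E\setminus E_0)$ be the Thom class of the section. It restricts to the generator of $H^n(\Theta)$ on every fiber.

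Let $\alpha\in H^d(U_s/\Gamma)$ with $d>D$. In $\Omega/\Gamma$, the set $E$ is open and $E_0$ is closed. By excision, the class $p^*\alpha\smile t\in H^{d+n}(E,E\setminus E_0)$ extends to the pair $(\Omega/\Gamma,(\Omega/\Gamma)\setminus E_0)$. It therefore defines a class in $H^{d+n}(\Omega/\Gamma)$. By \eqref{eq:sandwich}, this class vanishes on $W/\Gamma$, and hence on $(\iota\|\Delta\|\times\Theta)/\Gamma$. The latter is a sphere bundle over $\|\Delta\|/\Gamma$, and on it our class equals $p^*\iota^*\alpha\smile t$. By the Leray--Hirsch theorem, $\iota^*\alpha=0$.
\end{proof}

We apply the proposition to two schedules.

\begin{lemma}\label{lm:schedules}
\leavevmode
\begin{enumerate}
\item For every integer $s\geq1$ there is a schedule of radius $s$ and cost at most $600sL^{1+1/s}$.
\item For large $N$ there is a schedule of radius $O(\log L\log\log L)$ and cost $O(L)$.
\end{enumerate}
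\end{lemma}
\begin{proof}
For part 1, take $k=s$, $\rho_i=i$, $w_i=(2L)^{i/s}$, $a(i)=0$, and $b(i)=i-1$. Then $D_i=2+288L(2L)^{1/s}\leq600L^{1+1/s}$.

For part 2, let $\Lambda:=\log_2(2L)$, and let $p\geq1$ be the least integer with $2^{2^p}\geq\Lambda^2$. Then $2^p=O(\log\Lambda)$. For $1\leq i\leq p$, take
\[
a(i)=b(i)=i-1,\qquad\rho_i=(3^i-1)/2,\qquad w_i=2^{2^i+i}.
\]
The ratios $w_i/(w_aw_b)$ are $8,1,\frac12,\frac14,\ldots$, so their sum is less than $10$. Continue with $q:=\lceil\Lambda/2^{p-1}\rceil$ further steps, in which
\[
a(i)=p,\qquad b(i)=i-1,\qquad\rho_i=\rho_{i-1}+3^p,\qquad w_i=w_{i-1}\sqrt{w_p}.
\]
Since $\sqrt{w_p}\geq2^{2^{p-1}}\geq\Lambda$, the final weight is at least $2^\Lambda=2L$. Each of these $q\leq2\Lambda$ steps has $w_i/(w_aw_b)\leq1/\Lambda$. The cost is thus at most $2(p+q)+12\cdot288L=O(L)$. The radius is at most $(q+1)3^p\leq2\Lambda(3/2)^p+2\cdot3^p=O(\Lambda\log\Lambda)$.
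\end{proof}

We have reached the main result.

\begin{theorem}\label{thm:main}
Let $\Delta$ be a cs simplicial $d$-sphere with $N$ vertices and antipodal distance at least $r\geq3$, where $d\geq1$. Then
\[
\log N\geq\frac{1}{300r}\;d^{\,1-1/\lceil r/2\rceil}.
\]
Furthermore, there are absolute constants $c,C>0$ such that $N\geq e^{cd}$ whenever $d$ is large and $r\geq C\log d\log\log d$.
\end{theorem}
\begin{proof}
Let $\Gamma=\Z/2$ and $s:=\lfloor(r-1)/2\rfloor$. The balls $B_s(v)$ and $B_s(-v)$ are disjoint for every vertex $v$, so a symmetric distribution gives each of them mass at most $1/2$. Thus $\Gamma$ acts freely on $U_s$. Let $\omega\in H^1(U_s/\Gamma)$ be the class of this double cover. Since $\Delta$ is a $d$-sphere, $\omega^d$ is nonzero on $\|\Delta\|/\Gamma$. By Proposition \ref{prop:main}, every schedule of radius at most $s$ has cost at least $d$.

Part 1 of Lemma \ref{lm:schedules} now gives $d\leq600sL^{1+1/s}$. As $s+1=\lceil r/2\rceil$ and $600s\leq300r$, the first inequality follows. For the second, we may assume that $L\leq d$. If $C$ is large enough, the schedule in part 2 of Lemma \ref{lm:schedules} has radius at most $s$, and so $d=O(L)$.
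\end{proof}

\begin{remark}
The proof uses only that $\omega^d\neq0$ on $\|\Delta\|/\Gamma$. The theorem therefore holds for every cs complex of Stiefel--Whitney height at least $d$.
\end{remark}

\section{Filling and systoles}
Proposition \ref{prop:main} also has content when $\Gamma$ is trivial. Let $\VR_m(\Delta)$ be the \emph{Vietoris--Rips complex} of $\Delta$ at scale $m$. Its faces are the subsets of $V$ of diameter at most $m$.

\begin{corollary}\label{cor:rips}
Let $\Delta$ be a simplicial complex with $N\geq3$ vertices, and let $s\geq1$ be an integer. Then the map $H_d(\Delta)\to H_d(\VR_{2s}(\Delta))$ is zero for all $d>600s(\log N)^{1+1/s}$. Moreover, there is an absolute constant $C$ such that, for large $N$, this map is zero whenever $d>C\log N$ and $s\geq C\log\log N\cdot\log\log\log N$.
\end{corollary}
\begin{proof}
For $\lambda\in U_s$, let $g(\lambda)$ be the distribution on $V$ that gives each vertex $c$ a weight proportional to $\max\{\lambda(B_s(c))-\frac12,0\}$. Two balls of mass greater than $1/2$ intersect, so $g$ is a continuous map from $U_s$ to $\|\VR_{2s}(\Delta)\|$. If $\lambda$ is supported on a face of $\Delta$, then every vertex in the support of $g(\lambda)$ is within distance $s+1\leq2s$ of every vertex of this face. Thus $g$ restricted to $\|\Delta\|$ is homotopic to the inclusion along straight lines. By Proposition \ref{prop:main} and Lemma \ref{lm:schedules}, the inclusion induces the zero map on $H^d$, and hence also on $H_d$.
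\end{proof}

The corollary applies, for instance, to the Vietoris--Rips filtration of any metric space with $N$ points. A class of dimension $d>600s(\log N)^{1+1/s}$ that is present at scale $\rho$ is dead at scale $2s\rho$.

Call a connected complex $\Delta$ \emph{mod $2$ $d$-essential} if its classifying map to $K(\pi_1(\Delta),1)$ is nonzero on $H_d$. Examples include triangulations of $\R P^d$ and of closed aspherical $d$-manifolds.

\begin{corollary}\label{cor:essential}
Let $d,s\geq1$. If $\Delta$ is mod $2$ $d$-essential and its systole exceeds $6s$, then $\Delta$ has at least $\exp\big((d/600s)^{s/(s+1)}\big)$ vertices. If $d$ is large and the systole is at least $C\log d\log\log d$, then $\Delta$ has at least $e^{cd}$ vertices. Here $c,C>0$ are absolute constants.
\end{corollary}
\begin{proof}
Send each edge of $\VR_{2s}(\Delta)$ to a shortest path in $\Delta$. The boundary of each triangle goes to a loop of length at most $6s$, which is contractible when the systole exceeds $6s$. Hence the classifying map extends over $\VR_{2s}(\Delta)$, and the map in Corollary \ref{cor:rips} is nonzero. Both claims follow, the second as in Theorem \ref{thm:main}.
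\end{proof}

\section{The construction}
We now prove the upper bound in \eqref{eq:intro}. We follow \cite{AAK,FHMNV} in looking for a cs polytope. Our recursion is modeled on the Hanner polytopes with few vertices and facets from \cite{FLM}, which alternate between free sums and products. Here $k$ polytopes take turns.

Fix $d\geq1$ and $k:=r-1\geq2$. Let $m=2^h$ be the least power of two with $m\geq d+1$, and put $\epsilon:=1/m$. Identify the coordinates of $\R^m$ with the leaves of a complete binary tree of height $h$. An inner node of height $\ell$ is \emph{owned} by the index $i\in\{1,\ldots,k\}$ with $i\equiv\ell\pmod k$. Let $\mathcal D\subset\R^2$ consist of the unit vectors in the directions $(1,0)$, $(0,1)$, $(1,\epsilon^j)$, and $(\epsilon^j,1)$, for $0\leq j\leq3k$. Then $|\mathcal D|=6k+3$.

\begin{definition}
For each node $v$ and each $1\leq i\leq k$, we define a finite set $W_v^i$ of vectors indexed by the leaves below $v$. If $v$ is a leaf, let $W_v^i:=\{1,-1\}$. If $v$ has children $v'$ and $v''$, let $p$ range over $W_{v'}^i$ and $q$ over $W_{v''}^i$, and put
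\[
W_v^i:=\begin{cases}\{(p,0)\}\cup\{(0,q)\}&\text{if $v$ is owned by $i$,}\\
\{(\alpha p,\beta q):(\alpha,\beta)\in\mathcal D\}&\text{otherwise.}\end{cases}
\]
\end{definition}

Let $\|x\|_i:=\max\{\langle w,x\rangle:w\in W_v^i\}$, and call a vector $w$ that attains the maximum \emph{optimal} for $x$. Write $x=(x',x'')$ according to the two children. Then $\|x\|_i$ lies between $\max\{\|x'\|_i,\|x''\|_i\}$ and $\sqrt2$ times this number. By induction,
\begin{equation}\label{eq:norms}
\|x\|_\infty\leq\|x\|_i\leq m\|x\|_\infty .
\end{equation}

\begin{lemma}\label{lm:leaf}
Let $x_0,\ldots,x_k$ be nonzero vectors indexed by the leaves below $v$. Assume that for each $1\leq j\leq k$, some $w_j\in W_v^j$ is optimal for both $x_{j-1}$ and $x_j$. Then there is a coordinate in which $x_0,\ldots,x_k$ are all positive or all negative.
\end{lemma}
\begin{proof}
The statement is clear for a leaf. Let $v$ be an inner node owned by $i$. By symmetry, assume that $w_i=(p,0)$. Define $\varrho(x):=\|x'\|_\infty/\|x''\|_\infty\in[0,\infty]$. By \eqref{eq:norms}, both $\varrho(x_{i-1})$ and $\varrho(x_i)$ are at least $\epsilon$.

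Let $j\neq i$, and write $w_j=(\alpha p_j,\beta q_j)$. If $w_j$ is optimal for $x$, then $(\alpha,\beta)$ is an element of $\mathcal D$ that is closest in angle to $(\|x'\|_j,\|x''\|_j)$. If in addition $\alpha>0$, then $p_j$ is optimal for $x'$.

Suppose that one of $x_{j-1},x_j$ has $\varrho\geq\epsilon^t$, where $1\leq t\leq3k-2$. For this vector $\|x'\|_j\geq\epsilon^{t+1}\|x''\|_j$, and so $\alpha\geq\epsilon^{t+1}\beta$. In particular, $\alpha>0$. The other vector must then satisfy $\|x'\|_j\geq\epsilon^{t+2}\|x''\|_j$, as otherwise the direction $(\epsilon^{t+2},1)$ would be closer to it. Thus it has $\varrho\geq\epsilon^{t+3}$.

We apply this observation at most $k-1$ times, moving away from $i$ in both directions and starting with $t=1$. It shows that all of $x_0',\ldots,x_k'$ are nonzero and satisfy the hypothesis of the lemma at $v'$. The result follows by induction.
\end{proof}

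\begin{theorem}\label{thm:construction}
For all $d\geq1$ and $r\geq3$, there is a cs simplicial $(d+1)$-polytope whose boundary has antipodal distance at least $r$ and at most $\exp\big(16r\log(6r)(d+1)^{1-1/(r-1)}\big)$ vertices.
\end{theorem}
\begin{proof}
Let $W^i$ be the set defined above for the root. Let $P$ be the projection of the Minkowski sum $\conv W^1+\dots+\conv W^k$ to the first $d+1$ coordinates. This is a full-dimensional cs polytope. Write each of its vertices as the projection of a sum $w^1+\dots+w^k$ with $w^i\in W^i$. If a linear functional $x\in\R^{d+1}\subseteq\R^m$ is maximized at this vertex, then each $w^i$ is optimal for $x$.

Suppose that $y_1,\ldots,y_{k+1}=-y_1$ are vertices of $P$, not necessarily distinct, such that any two consecutive ones lie in a common proper face. For $1\leq j\leq k$, choose $x_j\neq0$ that is maximized at both $y_j$ and $y_{j+1}$, and put $x_0:=-x_k$. Then both $x_{j-1}$ and $x_j$ are maximized at $y_j$ for every $1\leq j\leq k$. By Lemma \ref{lm:leaf}, $x_0$ and $x_k$ have the same nonzero sign in some coordinate, which is absurd. So no such sequence exists.

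Now perturb the vertices of $P$ slightly and generically, preserving the symmetry. The vertex set of each proper face of the new polytope comes from a proper face of $P$, and so contains no antipodal pair. By genericity, the new polytope is simplicial. By the previous paragraph, its antipodal distance is at least $k+1=r$.

It remains to count the vertices. When we go up one level in the tree, $\log|W_v^i|$ increases by at most $\log2$ if the new level is owned by $i$. Otherwise it at most doubles and then increases by at most $\log(6k+3)$. Let $e_\ell$ be the number of heights in $(\ell,h]$ not owned by $i$. Then
\[
\log|W^i|\leq\log(6k+3)\sum_{\ell=0}^h2^{e_\ell}.
\]
No two consecutive heights are owned by $i$, so each value of $e_\ell$ occurs at most twice. Also $e_0\leq h(1-1/k)+1$. Thus the sum is at most $8m^{1-1/k}\leq16(d+1)^{1-1/k}$. Since $P$ has at most $\prod_i|W^i|$ vertices, the theorem follows.
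\end{proof}

If $r\leq\log d/(2\log\log d)$, then $d^{1/(r-1)}\geq(\log d)^2$ while $r\log(6r)=O(\log d)$. The bound in Theorem \ref{thm:construction} is then $e^{o(d)}$, as claimed in the introduction.

\begin{remark}
For $r=6s+1$, the quotients of these spheres are triangulations of $\R P^d$ with systole greater than $6s$. By the proof of Corollary \ref{cor:essential}, their fundamental classes survive in $\VR_{2s}$. Hence the exponent $1+1/s$ in Corollary \ref{cor:rips} cannot be lowered below $1+1/(6s-1)$.
\end{remark}

\section{Closing remarks and questions}
The two exponents in \eqref{eq:intro} agree for $r=3$, but we have not been able to close the gap for any larger $r$. For $r=4$ they are $1/2$ and $2/3$, and for $r=5$ they are $2/3$ and $3/4$. We expect the construction to give the true value.

\begin{problem}
Is $\log n(d,r)=\Theta\big(d^{\,1-1/(r-1)}\big)$ for every fixed $r\geq3$?
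\end{problem}

Once $r$ passes the threshold, Theorem \ref{thm:main} gives $\log n(d,r)\geq cd$. The upper bound of \cite{ABHK} is of order $d\log r$.

\begin{problem}
Does exponential growth begin at $r=\Theta(\log d)$? Is $\log n(d,r)=\Theta(d\log r)$ for all $r\geq(\log d)^2$?
\end{problem}

Finally, the Thom class makes our argument cohomological. It shows that cycles can be filled, but it does not produce a map to a complex of low dimension.

\begin{problem}
Does every connected simplicial complex with $N$ vertices admit a continuous map to a complex of dimension $O\big(s(\log N)^{1+1/s}\big)$ whose fibers have diameter $O(s)$?
\end{problem}

\end{document}
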